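\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\er}{\mathsf e}
\newcommand{\sw}{\mathsf w}
\newcommand{\bG}{\bar\Gamma}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Finite time blow-up for the 2D Navier-Stokes equation with additive fractional Brownian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
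\maketitle

\begin{abstract}
The Navier-Stokes equation in the plane is studied under an additive Gaussian force which is a fractional Brownian noise in time. For every Hurst parameter $H\in(0,\frac34)$ other than $\frac12$ we construct such a noise, compactly supported and of subcritical regularity, with two properties. The equation is locally well posed, without renormalization. The solution starting from a suitable smooth datum blows up in finite time, with probability as close to one as we wish. For $H<\frac16$ the noise can be taken more regular than the cylindrical one.
\end{abstract}

\noindent{\bf MSC2020 subject classification:} 60H15, 35R60, 35B44, 60G22, 76D05.

\section{Introduction}
A viscous incompressible fluid which fills the plane and is stirred by a random force obeys
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_tv=\Delta v-(v\cdot\nabla)v-\nabla \pi+\partial_tW^H\\
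&\dv v=0\\
&v|_{t=0}=v_0 .
\end{aligned}\right.
\end{equation}
Here $W^H(t,x)=\sum_M\phi_M(x)b_M(t)$, the $\phi_M$ are deterministic divergence free fields, and the $b_M$ are independent real fractional Brownian motions (fBm) of Hurst parameter $H$. The roughness of the force is measured by the solution $z$ of the linear Stokes equation. The problem is called subcritical when $z$ has H\"older-Besov regularity $-\kappa$ with $\kappa<1$. For the cylindrical fBm, any $\kappa>1-2H$ will do.

In two dimensions one is used to local solutions being global. When $z$ is a sufficiently integrable function this follows from the energy estimate, see \cite{FSV,FO2}. Ferrario and Olivera \cite{FO} treated the cylindrical fBm on the torus. They obtained global solutions for $H>\frac12$, but only local ones for $\frac7{16}<H<\frac12$, where $z$ is a distribution. For $H=\frac12$, global solutions come from an explicit invariant measure \cite{DPD,AF} or from the energy estimates of Hairer and Rosati \cite{HR} and Hairer and Zhao \cite{HZ}. It is pointed out in \cite{HR} that the argument there cannot exclude explosion for any rougher noise. These works leave a basic question. Is the loss of global existence only a defect of the methods, or can a subcritical additive noise make a two dimensional viscous flow explode?

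We prove that it can. For $H\in(0,\frac34)\setminus\{\frac12\}$ and any $\kappa\in(\frac23,1)$, Theorem \ref{main} provides a noise of regularity $\kappa$ for which \eqref{NS} is locally well posed, while a smooth initial vortex collapses in finite time and acquires infinite energy. To our knowledge this is the first blow-up result for the 2D Navier-Stokes equation with subcritical additive noise. The noise is specially chosen and is not spatially homogeneous, and the proof uses a rotational symmetry of high order. So the theorem does not decide the cylindrical case on the torus. It does show that subcriticality and the energy identity do not imply global existence.

The mechanism is a failure of Galilean invariance. If a forced Stokes mode of wave vector $k$ is swept by a constant velocity $V$, its variance is multiplied by
\[
\Re\,\big(1+i\,k\cdot V/|k|^2\big)^{1-2H}.
\]
This factor is constant only for $H=\frac12$. We force pairs of spiral waves whose Reynolds stresses cancel in a fluid at rest. A vortex destroys the balance, and its circulation $2\pi\Gamma(t,r)$ then solves approximately
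\[
r\,\partial_t\Gamma=\partial_r\big(r\,\partial_r\Gamma-2\Gamma+c\,r^\alpha\Gamma^2\big),\qquad \tfrac32\le\alpha<2 .
\]
The last term drives angular momentum to the origin. Most of the work consists in justifying this equation up to the singular time, although the Reynolds number of the vortex tends to infinity.

A Reynolds stress depending on the mean velocity is known in physics as the anisotropic kinetic alpha effect \cite{FSS}. Waves feeding a collapsing vortex also occur in the blow-up with smooth force in three dimensions announced by OpenAI, see \cite{LR}. There, as in the two dimensional examples with singular force of \cite{Ga}, the force is tailored to one solution and one singular time. Our force is centered and stationary in time. Among the tools, we use the cancellation between waves of equal wave number, as in \cite{DS}, a corrector of paracontrolled type \cite{GIP}, a maximum principle for a flux in the spirit of \cite{FM}, and the ghost weight of \cite{Al}, in the form used for shear flows in \cite{Zi}.

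Section \ref{s2} defines the noise and states the theorem. Section \ref{s3} deals with the Stokes equation, Section \ref{s4} with the bilinear term, and Section \ref{s5} with local existence and blow-up. Two deterministic propositions are proved in the Appendices.

\section{Mathematical setting}\label{s2}

\subsection{The spaces and the coordinates}
We write $\cH^\sigma=H^\sigma(\R^2)$ and $\cB^\gamma=B^\gamma_{\infty\infty}(\R^2)$. For $0\le\sigma<1$, the Sobolev embedding and duality give
\begin{equation}\label{hardy}
\|u\|_{L^2(|x|\le R)}\le CR^\sigma\|u\|_{\cH^\sigma},\qquad
\|1_{|x|\le R}\,f\|_{\cH^{-\sigma}}\le CR^\sigma\|f\|_{L^2}.
\end{equation}
The space $\cE^\sigma=C([0,T];\cH^\sigma)$ carries the norm $\sup_te^{-\mu t}\|u(t)\|_{\cH^\sigma}$, with $\mu\ge0$ at our disposal.

Let $(r,\theta)$ be polar coordinates and $s=\log r$. We use $r$ and $s$ interchangeably, and set
\[
D=(\partial_s,\partial_\theta),\qquad \triangle=\partial_s^2+\partial_\theta^2=r^2\Delta,\qquad \triangle_2=(\partial_s-2)^2+\partial_\theta^2 .
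\]
The mean in $\theta$ is $\langle f\rangle$, and $f_m$ is the $m$-th Fourier coefficient in $\theta$. If $v=\nabla^\perp\Psi$, put $\Gamma=\langle\Psi_s\rangle$ and $\psi=\Psi-\langle\Psi\rangle$. Then $r|v|=|D\Psi|$, and $2\pi\Gamma$ is the circulation of $v$ along $|x|=r$.

Suppose that $W^H=\nabla^\perp\Phi$ with $\langle\Phi\rangle=0$. Away from the origin, the azimuthal mean and the curl of \eqref{NS} read
\begin{gather}
r^2\Gamma_t=\partial_s\big(\Gamma_s-2\Gamma+\langle\psi_s\psi_\theta\rangle\big),\label{mean}\\
(r^2\partial_t-\triangle_2)\triangle\Psi+\cN(\Psi)=\triangle_2(r^2\Phi_t),\label{vort}
\end{gather}
where
\begin{equation}\label{N}
\begin{split}
\cN(\Psi)&=\Psi_s\,\partial_\theta\triangle\Psi-\Psi_\theta\,(\partial_s-2)\triangle\Psi\\
&=(\partial_s-1)\partial_\theta(\Psi_s^2-\Psi_\theta^2)-(\partial_s^2-2\partial_s-\partial_\theta^2)(\Psi_s\Psi_\theta).
\end{split}
\end{equation}

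\subsection{The noise}
Fix $H\in(0,\frac34)\setminus\{\frac12\}$ and $\kappa\in(\frac23,1)$. Choose
\[
\alpha\in[\tfrac32,2)\ \text{ with }\ \frac{2+\alpha}{2+2\alpha}<\kappa,\qquad\beta=2+\alpha,\qquad\delta=\tfrac1{200}.
\]
Three more parameters are fixed in this order: $\eta>0$ small, $\ep>0$ small, $\la_0$ large. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $\varrho(r)$ be smooth and nondecreasing, equal to $r$ for $r\le2$ and to $3$ for $r\ge4$. Set
\[
\Lambda=\varrho^{-\alpha},\qquad\la=\la_0\Lambda,\qquad N=\la/r .
\]

We write $f\lesssim g$ for $f\le Cg$. We write $f\lessapprox g$ for $f\lesssim\la^{C\eta}g$, with an absolute constant in the exponent. Implicit constants are deterministic and independent of $\la_0$, unless we call them \emph{pathwise}. In that case they may depend on $\la_0$, on the time horizon and on the sample. With pathwise constants, $\la^{-2/3}\lesssim r\lesssim\la^{-1/2}$ and $N\lesssim\la^{5/3}$ for $r\le2$.

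Let $d_n=2^{\lfloor(1-\eta)n\rfloor}$ and $\mathcal M=\bigcup_{n\ge0}\big(d_n\Z\cap[2^n,2^{n+1})\big)$. Take $0\le\varphi\in C_c^\infty(\frac1{16},\frac18)$, not identically zero, and for $M\in\mathcal M$ put
\[
\chi_M(s)=\chi(r)\,\varphi(M/\la)\Big(\sum_{M'\in\mathcal M}\varphi(M'/\la)^2\Big)^{-1/2}.
\]
The last sum is comparable to $\la^\eta$. Hence $\sum_M\chi_M^2=\chi(r)^2$ and $|\partial_s^k\chi_M|\lesssim\la^{-\eta/2}$.

Each $M$ carries two \emph{waves}, $j=(M,1)$ and $j=(M,4)$, with angular wave numbers $m_j=M$ and $m_j=4M$. On the region $8M\le\la\le16M$ define
\[
K_j=\pm\sqrt{\la^2-m_j^2},\qquad\Theta_j=m_j\theta+\int K_j\,ds,
\]
\[
A_j=\chi_M\Big(\frac{2\beta\la^3}{15\,c_HH|1-2H|\,\ep M^2m_j|K_j|}\Big)^{1/2}.
\]
The sign of $K_{(M,4)}$ is that of $1-2H$, the sign of $K_{(M,1)}$ is the opposite one, and $c_H$ is the constant of Lemma \ref{var}. The noise is
\begin{equation}\label{noise}
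W^H=\sum_{M\in\mathcal M}\phi_Mb_M=\nabla^\perp\Phi,\qquad\Phi=\sum_jA_jN^{2H}\cos\Theta_j\;b_M(t).
\end{equation}
In sums over $j$, the index $M$ is always the first component of $j$. The fields $\phi_M$ are smooth and supported in annuli contained in $\{0<|x|\le2\}$. The sum is locally finite away from the origin.

Call $j$ \emph{active} at $s$ if $s\in\operatorname{supp}\chi_M$. Let $d(s)=d_{\lfloor\log_2(\la/16)\rfloor}\sim\la^{1-\eta}$ and $m_0=\min_sd(s)\sim\la_0^{1-\eta}$. We shall use three facts.
\begin{itemize}
\item[(W1)] $|D\Theta_j|=\la$, \ $|\partial_s^kK_j|\lesssim\la$, \ $|A_j|\lesssim\la^{-1/2}\chi_M$, \ $|\partial_s^kA_j|\lesssim\la^{-(1+\eta)/2}$.
\item[(W2)] The two waves with the same $M$ have opposite values of $m_jK_jA_j^2$.
\item[(W3)] There are $O(\la^\eta)$ waves active at $s$. Their numbers $m_j$ are distinct multiples of $d(s)$ in $[\la/16,\la/2]$.
\end{itemize}
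On the support of one wave, $r$, $\la$ and $N$ are constant up to bounded factors. A series over waves, or over pairs of overlapping waves, converges absolutely if its terms are $\lessapprox\la^{-c}$ with $c>0$ independent of $\eta$.

\subsection{The abstract equation and the main result}
Let $P$ be the Leray projection, and put
\[
B(u,v)=P\dv(u\otimes v),\qquad \cI f(t)=\int_0^te^{(t-t')\Delta}f(t')\,dt' .
\]
The operator $\cI$ maps $\cE^{\sigma-2+\eta}$ to $\cE^\sigma$, with a norm that tends to $0$ as $\mu\to\infty$. Let $z^{(n)}$ and $v^{(n)}$ solve the Stokes equation with zero datum and equation \eqref{NS} respectively, both with the truncated noise $\sum_{M\le n}\phi_Mb_M$. This noise is smooth in space, so $v^{(n)}$ is global. Let $z=\lim_nz^{(n)}$.

We say that $v$ is a \emph{solution} of \eqref{NS} on $[0,T]$ if $v-z\in\cE^{0.52}$ and
\begin{equation}\label{def}
v-z=e^{t\Delta}v_0-\lim_{n\to\infty}\cI B\big(v-z+z^{(n)},\,v-z+z^{(n)}\big)\quad\text{in }\cE^{1/2}.
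\end{equation}
We shall see that the limit exists whenever $v-z\in\cE^{0.52}$.

\begin{theorem}\label{main}
Let $H\in(0,\frac34)\setminus\{\frac12\}$, $\kappa\in(\frac23,1)$ and $p_0<1$. The parameters in \eqref{noise} can be chosen so that the following holds.
\begin{enumerate}
\item[(i)] Almost surely, $W^H\in C([0,\infty);\cB^{-\kappa-2H})$ and $z\in C([0,\infty);\cB^{-\kappa})$.
\item[(ii)] Almost surely, for every divergence free $v_0\in\cH^1$ there is a unique maximal solution $v$ on an interval $[0,\tau)$ with $\tau>0$. Moreover $v^{(n)}\to v$ in $C([0,T];\cB^{-\kappa})$ for every $T<\tau$.
\item[(iii)] There are a deterministic divergence free $v_0\in C_c^\infty$ and $c,r_0>0$ such that, with probability at least $p_0$, we have $\tau<1$ and
\[
\liminf_{t\uparrow\tau}\oint_{|x|=r}v(t)\cdot dl\ge c\,r^{-\alpha}\qquad(0<r\le r_0),
\]
\[
\lim_{t\uparrow\tau}\|v(t)-z(t)\|_{L^2}=\lim_{t\uparrow\tau}\|v(t)\|_{\cB^{-1}}=\infty .
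\]
\end{enumerate}
\end{theorem}

\begin{remark}
The norm of $\cB^{-1}$ is critical, so the solution does not merely leave the class in which it was constructed. For $H<\frac16$ we may take $\kappa+2H<1$. Then $W^H$ is more regular than the cylindrical fBm, which is not locally in $\cB^{-1}$. We do not know whether the bounds $\kappa>\frac23$ and $H<\frac34$ are needed.
\end{remark}

\section{The Stokes equation}\label{s3}
For $y\in\R$ let
\[
X_M(t,s,y)=N^{2H}\int_0^te^{-N^2(1+iy)(t-t')}\,db_M(t').
\]
The integral is defined by integration by parts, so that $X_M-N^{2H}b_M$ is $C^1$ in time and smooth in $(s,y)$. Let $\tilde X_M$ be the stationary process obtained by integrating from $-\infty$ against a two-sided fBm.

\begin{lemma}\label{var}
There is $c_H>0$ such that $\mathbb E|\tilde X_M|^2=c_HG(y)$, where
\[
G(y)=\Re(1+iy)^{1-2H}=1+H(1-2H)y^2+O(y^4).
\]
\end{lemma}
\proof
The spectral density of $db_M$ is a multiple of $|\xi|^{1-2H}$. So the variance is a multiple of $\int|\xi|^{1-2H}(1+(y+\xi)^2)^{-1}d\xi$. This is a Poisson integral for the half plane $\Re\zeta>0$, evaluated at $\zeta=1+iy$. The harmonic function $\Re\zeta^{1-2H}$ has boundary values $\sin(\pi H)|\xi|^{1-2H}$, and it equals their Poisson integral because $|1-2H|<1$.
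\qed

\medskip
For $q\in\R$ put $y_j=\ep m_jq/\la$. The flux produced by the waves in a vortex with $\Gamma=\ep\la q$ will be
\[
\mathbf F(t,s,q)=\tfrac12\sum_jm_jK_jA_j^2\,|X_M(t,s,y_j)|^2 .
\]
Define $\ep\la\cF(s,q)$ by the same formula, with $c_HG(y_j)$ in place of $|X_M|^2$. By (W2) both vanish at $q=0$. By Lemma \ref{var} and the choice of $A_j$,
\begin{equation}\label{F}
\cF(s,q)=\beta q^2\big(\chi(r)^2+\ep\cF_1(s,q)\big).
\end{equation}
Here $\cF_1$ vanishes for $r\ge2$. It is bounded with all its derivatives for $|q|\le2$, uniformly in $\ep$ and $\la_0$. Since $G'$ is bounded, we also have $|\cF_q|\lesssim1$ for all $q\in\R$. The fluctuation of the flux is described by the solution $\Xi(t,s,q)$ of
\begin{equation}\label{Xi}
r^2\partial_t\Xi+\Xi=\mathbf F-\ep\la\cF,\qquad\Xi|_{t=0}=0 .
\end{equation}

\begin{lemma}\label{good}
There is an event $\Omega_0$, with $\mathbb P(\Omega_0)\to1$ as $\la_0\to\infty$, on which
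\[
|\partial_{s,y}^kX_M|\le\la^\eta,\qquad|\partial_{s,q}^k\Xi|\le\la^\eta,\qquad\sum_j\chi_M^2|X_M(t,s,y_j)|^2\lesssim1
\]
for all $t\le1$, $s\in\R$, $|y|\le1$, $|q|\le2$, $k\le4$ and all active waves. With a pathwise constant, the first bound holds almost surely on every bounded time interval.
\end{lemma}
\proof
Only $r\le2$ matters. The transfer function of $\tilde X_M$ is $N^{2H}(N^2(1+iy)+i\xi)^{-1}$. Each of its derivatives in $(s,y)$ is $\lesssim N^{2H}(N^2+|\xi|)^{-1}$. Hence the derivatives of $\tilde X_M$ have bounded variance. By Plancherel's theorem, the covariance function $c(t)$ of any two of their real or imaginary parts satisfies
\[
\int|c(t)|^2dt\lesssim\int\frac{N^{8H}|\xi|^{2-4H}}{(N^2+|\xi|)^4}\,d\xi\lesssim N^{-2}.
\]
This is the only place where $H<\frac34$ is used. The difference $\tilde X_M-X_M=e^{-N^2(1+iy)t}\tilde X_M|_{t=0}$ and its derivatives are $O(e^{-N^2t/2})$ in $L^4(\mathbb P)$.

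The kernel $r^{-2}e^{-t/r^2}$ of \eqref{Xi} and its $s$-derivatives are $O(r^{-1})$ in $L^2(dt)$ and $O(r^{-2})$ in $L^\infty(dt)$. Also $\sum_j|\partial_s^k(m_jK_jA_j^2)|\lesssim\la$. Wick's formula therefore gives
\[
\|\partial^k_{s,q}\Xi\|_{L^2(\mathbb P)}\lesssim\la\,(r^{-1}N^{-1}+r^{-2}N^{-2})\lesssim1 .
\]
The sum in the statement has bounded mean. By independence, its standard deviation is $\lesssim(\sum_M\chi_M^4)^{1/2}\lesssim\la^{-\eta/2}$.

It remains to take suprema. Consider a region where $\la$ varies by a factor $2$. Let $Y$ be one of the derivatives in the statement, or the centered sum multiplied by $\la^{\eta/2}$. It is a Gaussian polynomial of degree at most two, so all its moments are bounded. In each $L^l(\mathbb P)$ it is $H$-H\"older in its parameters, with constant $\lesssim\la^C$. By interpolation it is $\gamma H$-H\"older with constant $\lesssim\la^{C\gamma}$, for any $\gamma\in(0,1)$. Kolmogorov's criterion with $\gamma$ small gives $\|\sup|Y|\|_{L^l(\mathbb P)}\lesssim\la^{\eta/4}$ for all large $l$. Thus $\sup|Y|\le\la^{\eta/2}$ outside an event of probability $O(\la^{-2})$. Summing over waves and regions, and using the Borel-Cantelli lemma for the last claim, we conclude.
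\qed

\medskip
Next we solve approximately the Stokes equation in a given vortex. For a function $q(t,s)$ set
\[
\bG=\ep\la q,\qquad\cD=r^2\partial_t+\bG\partial_\theta,\qquad p=(q^2+\Lambda^{-1})^{1/2}\ge\la^{-1/2}.
\]
Call $q$ \emph{admissible} if $|q|\le2$ and $|q_s|+|q_{ss}|+|r^2q_t|\lesssim p$. With $L_j=2K_j\partial_s+(\partial_sK_j)$ we have
\begin{equation}\label{wkb}
\triangle(ae^{i\Theta_j})=(-\la^2a+iL_ja+a_{ss})\,e^{i\Theta_j}\qquad\text{for }a=a(t,s).
\end{equation}
Let $a_j^0=A_jX_M(t,s,0)$, and let $a_j^1$ solve $(r^2\partial_t+\la^2)a_j^1=L_ja_j^0$ with $a_j^1|_{t=0}=0$. Both functions are real. Define
\[
a_j=A_jX_M\big(t,s,y_j(t,s)\big)+ia_j^1,\qquad\psi^q=\sum_j\Re\big(a_je^{i\Theta_j}\big).
\]
On $\Omega_0$, for admissible $q$ and $k\le2$,
\begin{equation}\label{amp}
|\partial_s^ka_j|\lessapprox\la^{-1/2},\qquad|\partial_s^ka_j^1|\lessapprox\la^{-3/2},\qquad|\partial_s^k(a_j-a_j^0-ia_j^1)|\lessapprox\la^{-1/2}p .
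\end{equation}
For $q\equiv0$, these bounds and their consequences hold almost surely with pathwise constants.

\begin{lemma}\label{res}
On $\Omega_0$, wherever $|q|\le2$,
\[
\|D\psi^q\|_{L^2_\theta}\lesssim\la^{1/2}+|q_s|,\qquad|D(\psi^q-\psi^0)|\lessapprox\la^{1/2}|q|+\la^{-1/2}|q_s| .
\]
Moreover $(\cD-\triangle)\psi^q=r^2\Phi_t+\sum_j\Re(\mathsf r_je^{i\Theta_j})$. Here $|\mathsf r_j|\lessapprox\la^{1/2}p$ if $q$ is admissible, and $|\mathsf r_j|\lessapprox\la^{-1/2}$ if $q\equiv0$.
\end{lemma}
\proof
The first two bounds follow from (W1), (W3) and Lemma \ref{good}. Since $\la^2y_j=m_j\bG$, formula \eqref{wkb} gives
\[
\mathsf r_j=r^2(\partial_ty_j)A_j\partial_yX_M-m_j\bG a_j^1-iL_j(a_j-a_j^0-ia_j^1)+L_ja_j^1-\partial_s^2a_j .
\]
The first three terms are $\lessapprox\la^{1/2}p$, and they vanish if $q\equiv0$. The last two are $\lessapprox\la^{-1/2}$.
\qed

\medskip
Let $z^0=\nabla^\perp\psi^0=\sum_jz_j$, and let $z^{0,n}$ be the partial sum over $M\le n$.

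\begin{proposition}\label{reg}
Almost surely, $z^{(n)}-z^{0,n}$ converges in $\cE^{0.58}$, $z^{(n)}$ converges in $C([0,T];\cB^{-\kappa})$, and Theorem \ref{main}(i) holds.
\end{proposition}
\proof
Constants are pathwise. By Lemma \ref{res},
\[
z^{(n)}-z^{0,n}=-\sum_{j:\,M\le n}\cI\nabla^\perp\Re\big(r^{-2}\mathsf r_je^{i\Theta_j}\big).
\]
By \eqref{hardy}, the $j$-th term is $\lessapprox\la^{-1/2}r^{-0.58}\lesssim\la^{-0.1}$ in $\cE^{0.58}$.

We have $|\nabla\Theta_j|=N$, and the amplitudes vary on the scale $r=\la/N$. Non-stationary phase in each Littlewood-Paley block then bounds both $\|z_j\|_{\cB^{-\kappa}}$ and $\|\phi_M\|_{\cB^{-\kappa-2H}}$ by $\la^{C\eta-1/2}N^{1-\kappa}$. By the choice of $\alpha$, this is a negative power of $\la$. Finally $\sup_{t\le T}|b_M|\lesssim M^\eta$ and $\cH^{1/2}\subset\cB^{-\kappa}$.
\qed

\section{The bilinear term}\label{s4}
A priori, the stress of $\psi^q$ has size $\la$ and $\cN(\psi^q)$ has size $\la^3$. The next lemma contains the cancellations for which the noise was designed.

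\begin{lemma}\label{stress}
On $\Omega_0$, let $q$ be admissible.
\begin{enumerate}
\item[(a)] $|\langle\psi^q_s\psi^q_\theta\rangle-\mathbf F(t,s,q)|\lessapprox p$. The mean $\langle\psi^0_s\psi^0_\theta\rangle$ is a sum over $M$ of terms $\lessapprox\la^{-1}$.
\item[(b)] $\cN(\psi^q)=\partial_\theta R_1+(\partial_s-2)R_2$. Here $R_1$ and $R_2$ are sums, over pairs of active waves, of terms $c(t,s)e^{i(\pm\Theta_j\pm\Theta_{j'})}$ with $|c|\lessapprox\la$.
\end{enumerate}
\end{lemma}
\proof
(a) By (W3) there are no cross terms, so
\[
\langle\psi^q_s\psi^q_\theta\rangle=\tfrac12\sum_jm_j\big(K_j|a_j|^2+\Im(\bar a_j\partial_sa_j)\big).
\]
Since $a_j^0$ and $a_j^1$ are real, \eqref{amp} gives
\[
\big||a_j|^2-A_j^2|X_M(t,s,y_j)|^2\big|\lessapprox\la^{-2}p+\la^{-3},\qquad|\Im(\bar a_j\partial_sa_j)|\lessapprox\la^{-1}p+\la^{-2}.
\]
If $q\equiv0$, the terms with $p$ are absent and the leading terms cancel by (W2).

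(b) Write $\psi$ for $\psi^q$. By \eqref{wkb}, $h=\triangle\psi+\la^2\psi$ is a sum of waves with amplitudes $\lessapprox\la^{1/2}$. Insert $\triangle\psi=h-\la^2\psi$ in the first line of \eqref{N}. The terms $\la^2\psi_s\psi_\theta$ cancel, and we may take
\[
R_1=\psi_sh+(\la\la_s-\la^2)\psi^2,\qquad R_2=-\psi_\theta h .
\]
\qed

\medskip
In the rest of this section constants are pathwise.

\begin{lemma}\label{osc}
Let $f$ be supported in the annulus of a wave, with $\|\partial_\theta^kf\|_{L^2}\le C_k\,\mathfrak a\,\la^{(1-2\eta)k}$ for all $k\ge0$. Let $\Theta=m\theta+\Theta^0(s)$ be real, with $m\in\Z$ and $|m|\gtrsim\la^{1-\eta}$. Then $\|fe^{i\Theta}\|_{\cH^{-\gamma}}\lessapprox\mathfrak aN^{-\gamma}$ for $0\le\gamma\le2$.
\end{lemma}
\proof
The part of $f$ with angular frequencies above $|m|/2$ has $L^2$ norm $O(\mathfrak a\la^{-\eta k})$ for every $k$. The rest, multiplied by $e^{i\Theta}$, equals $\partial_\theta^2h$, where $h$ is supported in the annulus and $\|h\|_{L^2}\lesssim\mathfrak am^{-2}$. By \eqref{hardy}, $\|\partial_\theta^2u\|_{L^2}\lessapprox r^2\|u\|_{\cH^2}$ on the annulus. Duality gives the case $\gamma=2$, and interpolation gives the others.
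\qed

\begin{proposition}\label{Bzz}
Almost surely, $\cI B(z^{0,n},z^{0,n})$ converges in $\cE^{0.58}$.
\end{proposition}
\proof
The Leray projection of a smooth compactly supported field is determined by its curl. Here the curl is $r^{-4}\cN$, evaluated at the truncation of $\psi^0$, to which Lemma \ref{stress} applies as well.

By \eqref{N}, the angular mean of this curl is the curl of
\[
-\dv\big(r^{-2}\langle\psi^0_s\psi^0_\theta\rangle(e_r\otimes e_\theta+e_\theta\otimes e_r)\big).
\]
By Lemma \ref{stress}(a) and \eqref{hardy}, each $M$ contributes $\lessapprox\la^{-1}r^{-0.58}$ to the norm in $\cE^{0.58}$.

The rest is the curl of $r^{-3}(R_2e_\theta-R_1e_r)$, with the angular means of $R_1,R_2$ removed. Each of its terms has $L^2$ norm $\lessapprox\la r^{-2}$ and angular frequency at least $d(s)$. By Lemma \ref{osc} it contributes $\lessapprox\la^{-1}N^{0.58}\lesssim\la^{-0.03}$.
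\qed

\medskip
Now consider the operator
\[
\cT=\sum_j\cT_j,\qquad\cT_ju=-\cI\big(B(z_j,u)+B(u,z_j)\big).
\]
Plain product estimates do not make it small on short time intervals, so we invert $1-\cT$ with the help of a corrector.

\begin{proposition}\label{lin}
Almost surely, the series for $\cT$ converges in the norm of operators from $\cE^{0.52}$ to $\cE^{0.505}$. For $h\in\cE^{0.58}$, the equation $u=h+\cT u$ has a unique solution $u=\mathcal Gh$ in $\cE^{0.52}$. The operator $\mathcal G:\cE^{0.58}\to\cE^{0.52}$ is causal, and it is bounded uniformly for large $\mu$. It is the norm limit of the corresponding operators for the truncated noises.
\end{proposition}
\proof
Let $\sigma\in[0.505,0.58]$ and $\|u\|_{\cE^\sigma}\le1$. All the norms below include $\sup_te^{-\mu t}$, and the bounds are uniform in $\mu$. The $\eta$ derivatives lost by $\cI$ are absorbed in $\lessapprox$.

Let $u_j$ be the convolution of $u$ with a compactly supported mollifier at a fixed scale $\ell_j\sim\la^{2\eta}/N$. On the annulus of the wave $j$,
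\[
\|u_j\|_{L^2}\lesssim r^\sigma,\qquad\|\nabla^ku_j\|_{L^2}\lesssim\ell_j^{\sigma-k}\quad(k\ge1),\qquad\|u-u_j\|_{L^2}\lesssim\ell_j^\sigma .
\]
An angular derivative of $u_j$ costs at most $r/\ell_j\sim\la^{1-2\eta}$, as Lemma \ref{osc} requires. Split
\[
z_j=\tilde z_j+z_j',\qquad\tilde z_j=-a_j^0\,\nabla^\perp\Theta_j\sin\Theta_j,\qquad|\tilde z_j|\lessapprox\la^{-1/2}N,\qquad|z_j'|\lessapprox\la^{-1/2}r^{-1}.
\]
Define $\cC=\sum_j\cC_j$ by
\[
\cC_ju=\nabla^\perp(Y_j\sin\Theta_j),\qquad(\partial_t+N^2)Y_j=a_j^0\,u_j\cdot\nabla\Theta_j,\qquad Y_j|_{t=0}=0 .
\]
Then $Y_j$ and its derivatives obey the bounds for $u_j$, multiplied by $\la^{C\eta-1/2}N^{-1}$.

\emph{The operator $\cC$.} For $0\le\sigma'\le1$, the norm $\|\cC_ju\|_{\cH^{\sigma'}}$ is $\lessapprox\la^{-1/2}N^{\sigma'}$ times the $L^2$ norm of $u$ on a slightly larger annulus. So $\cC$ is bounded on $\cE^0$, and
\[
\|\cC_ju\|_{\cH^{\sigma'}}\lessapprox\la^{\sigma'-1/2}r^{\sigma-\sigma'},\qquad\|\cC_j\cC u\|_{\cH^\sigma}\lessapprox\la^{\sigma-1}.
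\]
Since $r\lesssim\la^{-1/2}$, the operator $\cC$ maps $\cE^{0.58}$ to $\cE^{0.52}$, and $\cE^{0.52}$ to $\cE^{0.505}$.

\emph{The operator $\cT-\cC$.} We have
\[
(\cT_j-\cC_j)u=-\cI P\big[\dv(z_j\otimes u+u\otimes z_j)+(\partial_t-\Delta)\cC_ju\big].
\]
By \eqref{hardy}, the products of $z_j'$ with $u$ contribute $\lessapprox\la^{-1/2}$ in $\cE^\sigma$, and those of $\tilde z_j$ with $u-u_j$ contribute $\lessapprox\la^{1/2-\sigma}$. In the rest of the bracket, the two terms $\mp a_j^0(u_j\cdot\nabla\Theta_j)\nabla^\perp\Theta_j\cos\Theta_j$ cancel. In every other term a derivative falls on an amplitude. These terms have the form $fe^{\pm i\Theta_j}$ with $\|f\|_{L^2}\lessapprox\la^{-1/2}N^{2-\sigma}$. By Lemma \ref{osc} they contribute $\lessapprox\la^{-1/2}$.

\emph{The operator $\cT\cC$.} Let the waves $j$ and $j'$ overlap. Then
\[
z_{j'}\otimes\cC_ju=f\sin\Theta_{j'}\cos\Theta_j+f',\qquad\|f\|_{L^2}\lessapprox r^{\sigma-1},\qquad\|f'\|_{L^2}\lessapprox\la^{-\sigma}r^{\sigma-1}.
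\]
By (W3), the product $\sin\Theta_{j'}\cos\Theta_j$ contains only angular frequencies $\gtrsim\la^{1-\eta}$. This is true also for $j'=j$, where it equals $\frac12\sin2\Theta_j$. Lemma \ref{osc} and \eqref{hardy} give $\|\cT_{j'}\cC_ju\|_{\cE^\sigma}\lessapprox\la^{\sigma-1}+\la^{-\sigma}$.

\emph{Conclusion.} The series for $\cC^2$, $\cT-\cC$ and $\cT\cC$ converge absolutely on $\cE^\sigma$, uniformly in $\mu$. Each of their terms tends to $0$ as $\mu\to\infty$. For large $\mu$ and $\sigma\in\{0.505,0.58\}$, the three operators therefore have norm at most $\frac14$. Hence
\[
(1-\cT)(1+\cC)=1-(\cT-\cC)-\cT\cC
\]
is invertible on these two spaces. We take $\mathcal G=(1+\cC)\big(1-(\cT-\cC)-\cT\cC\big)^{-1}$. If $u=\cT u\in\cE^{0.52}$, then $u'=(1-\cC^2)^{-1}(1-\cC)u$ lies in $\cE^{0.505}$ and satisfies $(1+\cC)u'=u$. So $u'=0$ and $u=0$. The remaining claims follow from the absolute convergence of the series.
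\qed

\section{The nonlinear auxiliary equation}\label{s5}

\subsection{Local existence and uniqueness}
By Propositions \ref{reg}, \ref{Bzz} and \ref{lin}, the limit in \eqref{def} exists. Moreover $v$ is a solution if and only if $u=v-z^0\in\cE^{0.52}$ satisfies
\begin{equation}\label{fix}
u=\mathcal G\big(h-\cI B(u,u)\big),\qquad h=e^{t\Delta}v_0+z-z^0-\lim_n\cI B(z^{0,n},z^{0,n})\in\cE^{0.58}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Since $L^{3/2}\subset\cH^{-1/3}$,
\[
\|\cI B(u,u')(t)\|_{\cH^{0.58}}\le C_T\int_0^t(t-t')^{-0.96}\|u(t')\|_{L^3}\|u'(t')\|_{L^3}\,dt' .
\]
Also $\cH^{0.52}\subset L^3$, and $\mathcal G$ is causal. So \eqref{fix} is a locally Lipschitz Volterra equation in $L^3$. The contraction principle gives a unique maximal solution, and
\begin{equation}\label{crit}
\tau<\infty\quad\Longrightarrow\quad\limsup_{t\uparrow\tau}\|u(t)\|_{L^3}=\infty .
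\end{equation}
Let $T<\tau$. The function $u^{(n)}=v^{(n)}-z^{0,n}$ solves the truncated version of \eqref{fix}. As long as $\|u^{(n)}-u\|_{L^3}\le1$, we get for $\mu$ large
\[
\|u^{(n)}-u\|_{\cE^{0.52}}\le o(1)+\tfrac12\|u^{(n)}-u\|_{\cE^{0.52}} .
\]
Hence $u^{(n)}\to u$ in $\cE^{0.52}$ on $[0,T]$, and $v^{(n)}\to v$ by Proposition \ref{reg}.
\end{proof}

\subsection{Two deterministic results}
The first result concerns the mean flow. It says that the effective equation breaks down in finite time, and that this persists under errors in the flux. The unknown is $U=\Lambda q$, and the equation is
\begin{equation}\label{eff}
r^2U_t=\partial_s(J+\er),\qquad J=U_s-2U+\Lambda\cF(s,q).
\end{equation}
We write $|\er|_4=\max_{2i+k\le4}|(r^2\partial_t)^i\partial_s^k\er|$.

\begin{proposition}\label{radial}
Let $\ep$ be small. There are $T_0\in(0,1)$ and $\ep_1,r_0>0$, independent of $\la_0$, and a smooth function $U_0$ which vanishes for $r\ge1$ and is a multiple of $r^2$ near $r=0$, with the following property. Let $U$ be a smooth solution of \eqref{eff} on $[0,T]\times\R$, with $T\le T_0$ and $U|_{t=0}=U_0$. Assume that $U,J\to0$ as $s\to\pm\infty$, uniformly in $t$, and that
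\begin{equation}\label{B1}
|\er|_4\le\ep_1\big(\varrho|U|+\varrho^{2/5}\big).
\end{equation}
Then:
\begin{enumerate}
\item[(a)] $q$ is admissible, and $|J|+|J_s|+|J_{ss}|+|r^2J_t|\lesssim\Lambda^{1/2}p$;
\item[(b)] $T<T_0$;
\item[(c)] if $q(t,\log r_1)\le\frac12$ for some $r_1\le r_0$, then $|U(t,s)|\le C(r_1)\,r^{2/5}$ for $r\le r_1$.
\end{enumerate}
\end{proposition}

The second result concerns non-radial perturbations of a vortex $\bG$. Its shear is $S=2\bG-\bG_s$. From $\cD\partial_s=(\partial_s-2)\cD+S\partial_\theta$ we find that the linearization of \eqref{vort} at $\bG$ is
\begin{equation}\label{L}
(\cD-\triangle_2)\triangle w+S_sw_\theta=\triangle_2\mathcal Lw,\qquad\mathcal Lw=(\cD-\triangle)w+2\triangle_2^{-1}(\partial_s-1)\partial_\theta(Sw).
\end{equation}
On the angular mode $m$ we replace $\partial_\theta$ by $im$. For $|m|\ge4$, the operator $\triangle_2^{-1}$ is then the convolution with $-(2|m|)^{-1}e^{2s-|m||s|}$. If $\mathcal P$ is a fixed polynomial in $D$ of degree $k\le2$, it follows that
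\begin{equation}\label{Z}
|\triangle_2^{-1}\mathcal Pf|\lesssim|m|^{k-2}\mathcal Z_m|f|,\qquad\mathcal Z_mf=f+|m|e^{-|m||\cdot|/2}*f .
\end{equation}
From now on $\|\cdot\|$ is the norm of $L^2([0,T]\times\R,dt\,ds)$.

\begin{proposition}\label{stab}
Let $\bG$ and $\Sigma\ge1$ be smooth and $O(e^{2|s|})$ on $[0,T]\times\R$. Assume that
\[
|S|+|S_s|+|S_{ss}|+|r^2S_t|+|\Sigma_s|+|r^2\Sigma_t|\le C_0\Sigma,
\]
and that $S\ge\Sigma/C_0$ wherever $\Sigma\ge m^2$. Let $w$ be a bounded solution of $\mathcal Lw=f$ on the mode $m$, with $w|_{t=0}=0$ and $f=O(e^{2|s|})$. If $|m|$ is large enough in terms of $C_0$, then
\[
\big\|V\,|m|^{2/3}(m^2+\Sigma)^{1/6}Dw\big\|\le C(C_0)\,\|Vf\|
\]
for every weight $V(s)>0$ with $|V_s|\le|m|^{1/2}V$.
\end{proposition}

The constant does not depend on the size of $\bG$. The two propositions are proved in Appendices \ref{apA} and \ref{apB}.

\subsection{Decomposition of the solution}
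We work on $\Omega_0$, with the initial datum
\[
v_0=\ep\la_0\,r^{-1}U_0\,e_\theta\in C_c^\infty .
\]
The solution satisfies \eqref{mean} and \eqref{vort} in the sense of distributions. By uniqueness it is invariant under the rotation by $2\pi/m_0$. So only the modes $m\in m_0\Z$ occur.

The error in the effective equation is rough, whereas \eqref{B1} asks for derivatives. We therefore remove from $\Gamma$ the small scale response to this error. Let
\[
Q_k(t,s)=\{(t',s'):\ |s'-s|\le k,\ 0\le t'\le t,\ t-t'\le k^2r^2\}.
\]
Let $\mathsf h$ be the heat kernel on the line and $\ell=\la(r)^{-\delta}$. Given a function $E(t,r)$, put
\[
\nu(t,r)=\int_0^t\!\!\int\mathsf h(t-t',r-r')\,\chi\Big(\frac{t-t'+(r-r')^2}{r^2\ell^2}\Big)E(t',r')\,dr'dt',
\]
\[
\mathcal KE=r^{-1}\nu_r,\qquad\bar E=E-(\partial_t-\partial_r^2)\nu .
\]
The cutoff equals $1$ near the singularity of $\mathsf h$. So $\bar E$ is the integral of $E$ against a smooth causal kernel of parabolic scale $r\ell$, supported in $Q_1$. By scaling,
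\begin{equation}\label{K1}
|\mathcal KE|\lesssim\ell\sup_{Q_1}|E|,\qquad|\mathcal KE|+\ell^5|\bar E|_4\lesssim\|E\|_{L^\infty_tL^2_s(Q_1)}.
\end{equation}
If $E=r^2\partial_tY$ with $Y|_{t=0}=0$, then also
\begin{equation}\label{K2}
\ell\,|\mathcal KE|+\ell^6|\bar E|_4\lesssim\sup_{Q_1}\big(|Y|+|Y_s|+|Y_{ss}|\big).
\end{equation}
For $\bar E$ this follows by integrating by parts in time. For $\mathcal KE$, write $E=(\partial_t-\partial_r^2)(r^2Y)+\partial_r^2(r^2Y)$. The second term is covered by \eqref{K1}. For the first one, integration by parts shows that $\nu$ equals $r^2Y$ plus the integral of $r^2Y$ against a smooth kernel of scale $r\ell$.

We define $g$ by
\begin{equation}\label{g}
g=\mathcal KE,\qquad E=\langle\psi_s\psi_\theta\rangle-\ep\la\cF(s,q)-3g,\qquad q=\frac{\Gamma-g}{\ep\la},
\end{equation}
and then set
\[
\bG=\Gamma-g,\qquad U=\Lambda q,\qquad\er=\frac{\bar E}{\ep\la_0},\qquad w=\psi-\psi^q,\qquad\sw=\|Dw\|_{L^2_\theta}.
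\]

\begin{lemma}\label{qual}
Let $T<\min(\tau,1)$. Equation \eqref{g} has a unique continuous solution on $[0,T]\times\R$ with $g=O(\min(r^{1/2},r^{-1}))$. The function $U$ is a smooth solution of \eqref{eff} with datum $U_0$. The functions $U$, $J$, $g$, $\sw$ and $\varrho^{-2/5}|\er|_4$ are continuous and tend to $0$ as $s\to\pm\infty$, uniformly in $t$. The last three vanish at $t=0$.
\end{lemma}
\proof
The symbols $O(\cdot)$ in this proof have pathwise constants. Recall that $u=v-z^0\in\cE^{0.52}$.

Let $r\le1$. By scaling and \eqref{hardy}, the norm of $ru$ in $H^{0.52}((s-1,s+1)\times S^1)$ is $O(r^{1/2})$. By the trace theorem, $|\Gamma|+\|D(\psi-\psi^0)\|_{L^2_\theta}=O(r^{1/2})$. The angular frequencies of $\psi^0$ are at least $\la/16$. Hence the cross terms between $\psi^0$ and $\psi-\psi^0$ in $\langle\psi_s\psi_\theta\rangle$ are $O(\la^{1/2+C\eta-0.52}r^{1/2})$ in $L^2(s-1,s+1)$. With Lemma \ref{stress}(a), we get $\langle\psi_s\psi_\theta\rangle=O(r^{1/2})$ in this norm.

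For $r>2$ the force and the datum vanish, and $v=u$. There, interior estimates for $(\partial_t-\Delta)\operatorname{curl}v=-\operatorname{curl}\dv(v\otimes v)$ gain half a derivative of $v$ at each iteration. So $v$ and $\nabla v$ are bounded for $r\ge3$. The maximum principle gives $\operatorname{curl}v=O(e^{-r})$. Since $v$ is square integrable at infinity, the Biot-Savart law gives $v=O(r^{-2})$.

We have $|\cF_q|\lesssim1$, and $\ell\lesssim\la_0^{-\delta}$ is small. By \eqref{K1}, equation \eqref{g} is therefore a contraction in the weighted supremum norm. From $g=\nu_r/r$ we get $\nu_{rr}=g_s+g$, and so
\[
r^2g_t=\partial_s\nu_t=\partial_s(g_s+g+E-\bar E).
\]
Subtracting this from \eqref{mean} gives \eqref{eff}. As $\er$ is smooth, so is $U$. By \eqref{K1}, $|\er|_4=O(\min(r^{0.45},r^{-1}))$. Gradient estimates for \eqref{eff} on $Q_1$ show that $U_s$ and $J$ tend to $0$ at both ends. Lemma \ref{res} then gives the same for $\sw$, which is continuous by the trace theorem.
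\qed

\subsection{A priori estimates}
Set $\Sigma=\la p^2=\la q^2+\la_0$.

\begin{proposition}\label{boot}
Let $\la_0$ be large, $T<\tau$ and $T\le T_0$. Assume that \eqref{B1} and
\begin{equation}\label{B2}
|g|\le\Sigma^{1/6},\qquad\sw\le1
\end{equation}
hold on $[0,T]\times\R$. Then on this set
\begin{equation}\label{impr}
|g|+\la^{1/2}\|Dw\|_{L^3_\theta}+|\bar E|_4\lesssim\la^{1/10}p .
\end{equation}
\end{proposition}
\proof
By Proposition \ref{radial}(a), $q$ is admissible. In particular $\la$ and $p$ vary by bounded factors on each $Q_2$. We have
\[
S=\ep(\la\cF-\la_0J),\qquad\la_0\Lambda^{1/2}p=(\la_0\Sigma)^{1/2}\le\Sigma .
\]
This gives the upper bounds required in Proposition \ref{stab}. Where $\Sigma\ge m_0^2$, the ratio $\Sigma/\la_0=1+\Lambda q^2$ is large. There $r\le1$, and $S\ge\ep(\la q^2-C(\la_0\Sigma)^{1/2})\gtrsim\Sigma$. Thus Proposition \ref{stab} applies to all $m\in m_0\Z\setminus\{0\}$, with $C_0$ independent of $\la_0$. Below, $m$ and $m'$ run over this set.

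\emph{Step 1: the equation for $w$.} Insert $D\Psi=(\bG,0)+(g,0)+D\psi^q+Dw$ in \eqref{vort}, and use \eqref{N} and \eqref{L}. We may invert $\triangle_2$ on each mode, since its kernel $e^{(2\pm|m|)s}$ is excluded by the growth of the terms. We obtain $\mathcal Lw_m=f_m$, with $|f_m|\lesssim\mathcal Z_m\mathsf f_m$ and
\begin{equation}\label{fm}
\mathsf f_m=\la^{1/2+C\eta}(p+|g|)\,1_m+|g||Dw_m|+\sum_{m'}\big(|D\psi^q_{m-m'}|+|Dw_{m-m'}|\big)|Dw_{m'}| .
\end{equation}
Here $1_m(s)$ is the indicator of $\{r\le2,\ m\in d(s)\Z,\ |m|\le\la\}$. By \eqref{Z}, the first term accounts for the residual in Lemma \ref{res}, for the term with $S\psi^q$, for $\triangle_2^{-1}\cN(\psi^q)$ through Lemma \ref{stress}(b), and for the product $gD\psi^q$. By Lemma \ref{res} and \eqref{B2},
\begin{equation}\label{fm2}
\mathsf f_m\lessapprox\la^{1/2}(p+|g|+\sw),\qquad\mathsf f_m\lesssim\la .
\end{equation}

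\emph{Step 2: a mode is very small where it is not forced.} Let $s_m=\inf\{s:m\in d(s)\Z\}$. The function $d$ is nonincreasing and its values are powers of $2$. Hence $m\in d(s)\Z$ for $s>s_m$, and $s_{m+m'}\le\max(s_m,s_{m'})$. Also $s_m\le\log4$ and $\la(s_m)\lesssim m^2$. For a large absolute constant $k_0$, define
\[
V_m(s)=\la^{k_0(1-2\chi(1+s_m-s))}.
\]
So $V_m$ has the least possible value $\la^{-k_0}$ for $s\ge s_m$, and equals $\la^{k_0}$ for $s\le s_m-1$. Moreover
\[
V_{m+m'}\le\max(V_m,V_{m'}),\qquad|\partial_s\log V_m|\le Ck_0\log|m|\le|m|^{1/2}.
\]
We claim that
\begin{equation}\label{Y}
\mathcal Y^2:=\sum_m|m|^{1/3}\big\|V_m(m^2+\Sigma)^{1/6}Dw_m\big\|^2\lesssim1 .
\end{equation}
We may assume $\mathcal Y<\infty$. Indeed, this holds for the weights $\min(V_m,Ke^{-k_0|s|})$ because $u\in\cE^{1/2}$. The argument below applies to them, and we then let $K\to\infty$.

The operator $\mathcal Z_m$ is bounded for the norm $\|V_m\cdot\|$. So Proposition \ref{stab} gives
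\[
\sum_m|m|\,\|V_mDw_m\|^2\le\mathcal Y^2\lesssim\sum_m|m|^{-1}\|V_m\mathsf f_m\|^2 .
\]
We estimate the contributions of the four terms of \eqref{fm} to the last sum.
\begin{itemize}
\item The first term lives where $V_m=\la^{-k_0}$ and $r\le2$. It contributes $O(1)$.
\item The term $|g||Dw_m|$ contributes at most $m_0^{-4/3}\mathcal Y^2$, by \eqref{B2}.
\item In the term with $\psi^q$ we have $V_m\le V_{m'}$. So it suffices to bound, at fixed $(t,s)$, the norm on $\ell^2$ of the symmetric matrix $|D\psi^q_{m-m'}|\,|mm'|^{-1/2}$. By (W3), its columns with $|m'|<d/2$ have disjoint supports, on which $|m|\gtrsim\la$. By Lemma \ref{res} their norms are $\lesssim\la^{1/2}(\la m_0)^{-1/2}$. The same holds for the rows with $|m|<d/2$. The remaining block has norm $\lesssim d^{-1}\sum_k|D\psi^q_k|\lessapprox\la^{-1/2}$. The contribution is $\lesssim\la_0^{-1/2}\mathcal Y^2$.
\item In the quadratic term we may, by symmetry, replace $V_m$ by $2V_{m'}$. The matrix $|Dw_{m-m'}|\,|mm'|^{-1/2}$ has Hilbert-Schmidt norm $\lesssim\sw\,(\sum_mm^{-2})^{1/2}\lesssim m_0^{-1}$. The contribution is $\lesssim m_0^{-2}\mathcal Y^2$.
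\end{itemize}
For $\la_0$ large the last three are absorbed, and \eqref{Y} follows.

\emph{Step 3: pointwise bounds for $w$.} We rewrite $\mathcal Lw_m=f_m$ as
\begin{equation}\label{heat}
\big(r^2\partial_t-\partial_s^2+m^2+im\bG\big)w_m=\tilde f_m,\qquad|\tilde f_m|\lesssim\mathcal Z_m\big(\mathsf f_m+\la|m|^{-1}\sw\big).
\end{equation}
Extend $w_m$ by zero to negative times. Fix $(t,s)$, and put $\mathsf p=p+\sup_{Q_2}(|g|+\sw)$.

Let first $|m|\gtrsim\la^{1-\eta}$. By \eqref{fm2}, $|\tilde f_m|\lessapprox\la^{1/2}\mathsf p$ on $Q_1$, because the tail of $\mathcal Z_m$ gives only $\la e^{-|m|/4}\lesssim1\le\la^{1/2}p$. Now $(r^2\partial_t-\partial_s^2+m^2)|w_m|\le|\tilde f_m|$ and $|w_m|\lesssim1$. The maximum principle gives $|w_m|\lesssim m^{-2}\sup_{Q_1}|\tilde f_m|+e^{-c|m|}$ on $Q_{1/2}$. We have $|m\bG|\lessapprox m^2$. The gradient estimate for the heat equation at scale $1/|m|$ therefore yields
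\begin{equation}\label{high}
|Dw_m(t,s)|\lessapprox|m|^{-1}\la^{1/2}\mathsf p .
\end{equation}

Let next $s\le s_m-2$ and $|m|\le\la^{10}$. Rescale time by $r^2$. By \eqref{heat}, $Dw_m$ is H\"older continuous on $Q_1$, with an absolute exponent and a constant $\lesssim\la^C$. By \eqref{Y}, its $L^2$ norm there is $\lesssim r^{-1}\la^{-k_0}\lesssim\la^{1-k_0}$. If $k_0$ is large enough, interpolation gives $|Dw_m(t,s)|\lesssim\la^{-10}$. So these modes have $\ell^{3/2}$ norm $\lesssim\la^{-2}$.

The modes with $|m|>\la^{10}$ also have $\ell^{3/2}$ norm $\lesssim\la^{-2}$, by \eqref{high}. All the other modes are multiples of $d(s+2)\gtrsim\la^{1-\eta}$, and \eqref{high} bounds their $\ell^{3/2}$ norm by $\la^{C\eta-1/2}\mathsf p$. The Hausdorff-Young inequality now gives
\begin{equation}\label{w}
\la^{1/2}\sw\lesssim\la^{1/2}\|Dw\|_{L^3_\theta}\lessapprox p+\sup_{Q_2}(|g|+\sw).
\end{equation}

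\emph{Step 4: the mean flow.} Let $Y(t,s)=\Xi(t,s,q(t,s))$. Since $\Xi$ vanishes at $q=0$, Lemma \ref{good} gives $|Y|+|Y_s|+|Y_{ss}|\lessapprox p$. By \eqref{Xi},
\[
\mathbf F-\ep\la\cF=r^2\partial_tY+Y-r^2q_t\,\Xi_q .
\]
Hence Lemmas \ref{res} and \ref{stress}(a) give
\begin{equation}\label{E}
|E-r^2\partial_tY|\lesssim\la^{C\eta}p+\la^{1/2}\sw+|g| .
\end{equation}
By \eqref{K1} and \eqref{K2},
\[
|g|\lesssim\la^{2\delta}p+\la^{-\delta}\sup_{Q_1}\big(\la^{1/2}\sw+|g|\big).
\]
Combine this with \eqref{w}. As $\eta$ is small, the function $Z=|g|+\la^{(1-\delta)/2}\sw$ satisfies
\[
Z\lesssim\la^{2\delta}p+\la^{-\delta/3}\sup_{Q_2}Z .
\]
By \eqref{B2}, $Z\lesssim\la p$. After $3/\delta$ iterations we obtain $Z\lesssim\la^{2\delta}p$. Then $\la^{1/2}\|Dw\|_{L^3_\theta}\lesssim\la^{3\delta}p$ by \eqref{w}. Finally $|\bar E|_4\lesssim\la^{8\delta}p$ by \eqref{E}, \eqref{K1} and \eqref{K2}.
\qed

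\subsection{Blow-up}
\begin{proof}[Proof of Theorem \ref{main}(iii)]
Take $\la_0$ so large that $\mathbb P(\Omega_0)\ge p_0$. Since $p\lesssim1$, estimate \eqref{impr} implies
\[
|g|\lesssim\la_0^{-1/15}\Sigma^{1/6},\qquad\sw\lesssim\la_0^{-2/5},\qquad|\er|_4\lesssim\la_0^{-9/10}\big(\varrho^{9\alpha/10}|U|+\varrho^{2\alpha/5}\big).
\]
For $\la_0$ large, these improve \eqref{B1} and \eqref{B2} by a factor $\frac12$. By Lemma \ref{qual} and continuity in $T$, the bounds \eqref{B1}, \eqref{B2} and \eqref{impr} hold for all $t<\tau$ with $t\le T_0$. Proposition \ref{radial}(b) then forces $\tau\le T_0<1$.

Since $|r^2q_t|\lesssim1$, the function $q(t,\cdot)$ converges locally uniformly as $t\uparrow\tau$. Suppose that the limit is less than $\frac12$ at some radius $r_1\le r_0$. By Proposition \ref{radial}(c), $U=O(r^{2/5})$ near the origin, uniformly for $t$ close to $\tau$. Then $p=O(r^{\alpha/2})$ there. From \eqref{impr} and Lemma \ref{res} we get, for all $r$,
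\[
\|ru\|_{L^3_\theta}\lesssim|\bG|+|g|+\|D(\psi^q-\psi^0)\|_{L^3_\theta}+\|Dw\|_{L^3_\theta}=O\big(\min(r^{2/5},1)\big).
\]
So $u$ stays bounded in $L^3(\R^2)$, which contradicts \eqref{crit}.

Thus the limit of $q$ is at least $\frac12$ for $r\le r_0$. As $\Gamma=\ep\la q+g$ and $|g|\lesssim\la^{1/10}$,
\[
\liminf_{t\uparrow\tau}\Gamma(t,r)\ge\tfrac14\ep\la_0r^{-\alpha},\qquad\text{locally uniformly in }0<r\le r_0 .
\]
The process $z$ has zero circulation along circles centered at the origin, because the heat flow commutes with rotations. Hence $\|v-z\|_{L^2}^2\ge2\pi\int\Gamma^2ds\to\infty$.

Finally, the fields $R^{-1}\varphi(r/R)e_\theta$ with $R\le r_0$ are bounded in $B^1_{11}(\R^2)$, whose dual is $\cB^{-1}$. Their pairing with $v(t)$ has lower limit at least $cR^{-\alpha}$ as $t\uparrow\tau$. Letting $R\to0$ gives $\|v(t)\|_{\cB^{-1}}\to\infty$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{radial}}\label{apA}
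Only \eqref{F} is used, so all the constants are independent of $\la_0$.

\emph{The datum.} For $r\le1$, the condition $J=0$ reads $q_s=\beta q-\cF(s,q)$. An interval $[1-C\ep,1+C\ep]$ is forward invariant for this equation. So there is a solution $q_*$ on $s\le0$ with $|q_*-1|\le C\ep$. For small $\rho>0$, let $q_\rho$ solve
\[
q_s=\beta q-\big(1-\chi(r/\rho^2)\big)\cF(s,q),\qquad q(\log\rho)=\tfrac12 .
\]
Comparison with the logistic equation gives $0<q_\rho\lesssim(r/\rho)^\beta$ and $0\le q_*-q_\rho\lesssim\min(1,\rho/r)$. We set
\[
U_0=\chi(2r)\big(\Lambda q_\rho+r^2/8\big).
\]
This is a multiple of $r^2$ for $r\le\rho^2$. At $t=0$ we have, uniformly in $\rho$,
\begin{equation}\label{init}
0\le q<\tfrac54,\qquad|\partial_s^kq|\lesssim1,\qquad|\partial_s^kJ|\lesssim\varrho U+\varrho^{2/5}.
\end{equation}
For the last bound, note that $J=\Lambda[\cF(s,q_\rho+r^\beta/8)-(1-\chi(r/\rho^2))\cF(s,q_\rho)]$ for $r\le\frac12$, and that $q_\rho\lesssim r$ for $r\le2\rho^2$. The number $\rho$ is chosen in Step 4.

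\emph{Step 1: bounds for $U$.} Write \eqref{eff} as $\mathcal Q[U]=\er_s$, where $\mathcal Q[U]=r^2U_t-J_s$. Consider
\[
U^+=(\tfrac54+Kt)\Lambda,\qquad U^-=-(10^{-3}+Kt)\varrho^{2/5}-\ep',
\]
with $KT_0\le10^{-3}$ and $\ep'>0$ small. Let $r\le1$. With $q^+=\frac54+Kt$ we find
\[
\mathcal Q[U^+]\ge\alpha\beta\Lambda\big((q^+)^2-q^+-C\ep\big)\ge\Lambda,\qquad\mathcal Q[U^-]\le-\tfrac{16}{25}\,10^{-3}r^{2/5}.
\]
In the second inequality we used that $\Lambda\cF(s,U^-/\Lambda)$ increases with $s$. For $r\ge1$ we have $\pm\mathcal Q[U^\pm]\ge1$ if $K$ is large. By \eqref{B1} with $\ep_1$ small, $U$ cannot touch either barrier for a first time. Letting $\ep'\to0$ gives
\begin{equation}\label{Ubd}
q\le1.26,\qquad U\ge-0.002\,\varrho^{2/5}.
\end{equation}

\emph{Step 2: a bound for the flux.} Let $\mathcal A=r^2\partial_t-\partial_s^2-(\cF_q-4)\partial_s$. Differentiating $J$ in time, we get
\begin{equation}\label{AJ}
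\mathcal AJ=\er_{ss}+(\cF_q-4)\er_s .
\end{equation}
Put $\Upsilon=\varrho U+\frac1{10}\varrho^{2/5}$. By \eqref{Ubd} it is comparable to $\varrho|U|+\varrho^{2/5}$, so $|\mathcal AJ|\le C\ep_1\Upsilon$. For $r\le1$, equations \eqref{eff} and \eqref{F} give
\[
\mathcal A(rU)=rU\big(3-(4-\alpha^2)q+O(\ep)\big)+r\er_s,
\]
\[
\mathcal A(r^{2/5})=\tfrac{36}{25}r^{2/5}-\tfrac45\beta\,r^{\alpha+2/5}U\,(1+O(\ep)).
\]
Since $4-\alpha^2\le\frac74$ and $\beta<4$, it follows from \eqref{Ubd} that $\mathcal A\Upsilon\ge\Upsilon/3$ for $r\le1$. For $r\ge1$ we have $\Upsilon\sim1$ and $|\mathcal A\Upsilon|\lesssim1+|J|$.

Choose $C_1\ge1$ with $|J|\le C_1\Upsilon$ at $t=0$, then $K'$ large, and require $K'T_0\le1$. At a first point where $\pm J=C_1e^{K't}\Upsilon+\ep'$, we would have $\mathcal A(C_1e^{K't}\Upsilon\mp J)>0$. This is impossible. Hence, as $\alpha<2$,
\begin{equation}\label{Jbd}
|J|\lesssim\varrho|U|+\varrho^{2/5}\lesssim\Lambda^{1/2}p .
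\end{equation}

\emph{Step 3: proof of (a).} The function $\tilde U=U+\Lambda^{1/2}$ is comparable to $\Lambda p$. By \eqref{Jbd} and \eqref{B1}, $|\tilde U_s|+|J+\er|\lesssim\tilde U$. So $\tilde U$ varies by a bounded factor on unit intervals in $s$. Testing \eqref{eff} against a bump function in $s$ and using Gronwall's lemma, we see that it varies by a bounded factor on each $Q_2$. The same is then true of $p$.

After rescaling time by $r^2$, the bounded function $q$ solves on $Q_2$ a uniformly parabolic equation with smooth bounded coefficients. The interior estimates of \cite{LSU}, with \eqref{init} if $Q_2$ meets $t=0$, bound a H\"older norm of $q$ on $Q_1$. The Schauder estimate for \eqref{AJ} then gives $|J_s|+|J_{ss}|+|r^2J_t|\lesssim\Lambda^{1/2}p$. Admissibility follows from
\[
q_s=(2-\Lambda_s/\Lambda)q-\cF+J/\Lambda,\qquad r^2q_t=\Lambda^{-1}(J+\er)_s .
\]

\emph{Step 4: proof of (b).} For $r\le\frac12$ consider the excess of angular momentum
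\[
\mathsf m(t,s)=\int_{-\infty}^se^{(2-\alpha)s'}(q-q_*)\,ds',\qquad|\mathsf m|\le C_2r^{2-\alpha}.
\]
By \eqref{eff}, $\mathsf m_t=J+\er$. The function $\cF$ is convex in $q\in[-2,2]$, and $q_*$ has zero flux. Therefore
\[
\mathcal A_*\mathsf m:=r^2\mathsf m_t-\mathsf m_{ss}-c_*\mathsf m_s\ge r^2\er\ge-C\ep_1r,
\]
where $c_*=\cF_q(s,q_*)-4=2\alpha+O(\ep)\ge2$. At $t=0$ we have $\mathsf m\ge r^4/32-C\rho^{2-\alpha}$. At $r=\frac12$ we have $|\mathsf m_t|\lesssim1$. So $\mathsf m\ge10^{-3}$ there, if $\rho$ and $T_0$ are small. This fixes $T_0$.

Choose $r_2<\frac12$, and then $\ep'>0$, such that $C_2r_2^{2-\alpha}+\ep'/r_2<10^{-4}T_0^2$. The function
\[
\underline{\mathsf m}=10^{-4}(r^4+tr^2+t^2)-\ep'/r
\]
satisfies $\mathcal A_*\underline{\mathsf m}\le-\ep'/r$. Take $\rho$ and $\ep_1$ small in terms of $\ep'$. Then $\mathcal A_*(\mathsf m-\underline{\mathsf m})>0$. Also $\mathsf m>\underline{\mathsf m}$ at $t=0$, at $r=\frac12$ and near $r=0$. Hence $\mathsf m\ge\underline{\mathsf m}$. At $t=T_0$ and $r=r_2$ this would contradict $|\mathsf m|\le C_2r^{2-\alpha}$. So $T<T_0$.

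\emph{Step 5: proof of (c).} By \eqref{Jbd}, $q_s=\beta q-\cF+O(r|q|+r^{\alpha+2/5})$ for $r\le1$. At a point with $r\le r_1$ and $q=r/(2r_1)$, this gives $q_s>q$, provided $r_0$ is small. Going backwards in $s$, we find $q\le r/(2r_1)$ for all $r\le r_1$. With \eqref{Ubd} and \eqref{Jbd},
\[
U_s=\big(2+O(r/r_1)\big)U+O(r^{2/5}).
\]
Integrating backwards from $r_1$ gives $|U|\le C(r_1)r^{2/5}$.
\qed

\section{Proof of Proposition \ref{stab}}\label{apB}
Constants depend only on $C_0$. By conjugation we may assume $m>0$. By local parabolic estimates, the local norms of all the functions below grow at most like $e^{C|s|}$, with an absolute $C$. Replacing $V$ by $\min(V,Ke^{-\sqrt m|s|})$ and letting $K\to\infty$ at the end, we may assume that all weighted norms are finite. Put
\[
\Sigma_m=m^2+\Sigma,\qquad\sigma=(m\Sigma_m)^{2/3}\ge m^2,\qquad\tilde V=V\sigma^{-1/2}.
\]

\emph{Step 1: the rough part.} Let $h$ solve $(\cD-\triangle+\sigma)h=f$ with $h|_{t=0}=0$. Multiply by $V^2\sigma\bar h$, integrate and take real parts. The transport term drops out, and the derivatives of the weight are absorbed for $m$ large. We get
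\[
\|V\sigma h\|+\|V\sigma^{1/2}Dh\|\lesssim\|Vf\| .
\]
Since $\sigma^{1/2}\ge m^{2/3}\Sigma_m^{1/6}$, the function $h$ obeys the required bound.

Let $\phi=w-h$ and $\zeta=\triangle\phi$. By \eqref{L},
\begin{equation}\label{zeta}
(\cD-\triangle_2)\zeta+imS_s\phi=\triangle_2(\sigma h)-2im(\partial_s-1)(Sh)=:\partial_sf^1+mf^2,
\end{equation}
with $|f^1|+|f^2|\lesssim\sigma|Dh|+\sigma^{3/2}|h|$. So $\|\tilde Vf^1\|+\|\tilde Vf^2\|\lesssim\|Vf\|$. As $m\Sigma_m^{1/2}\sigma^{-1/2}=m^{2/3}\Sigma_m^{1/6}$, it remains to prove that
\[
\mathcal W:=\|\tilde Vm\Sigma_m^{1/2}D\phi\|\lesssim\|Vf\| .
\]

\emph{Step 2: enstrophy.} Multiply \eqref{zeta} by $\tilde V^2\bar\zeta$. An integration by parts gives
\[
m\Big|\int\tilde V^2S_s\phi\,\overline{\triangle\phi}\,ds\Big|\lesssim m\int\tilde V^2\Sigma|D\phi|^2ds .
\]
Therefore
\begin{equation}\label{ens}
\|r\tilde V\zeta(T)\|_{L^2_s}^2+\|\tilde VD\zeta\|^2\lesssim\|Vf\|^2+m^{-1}\mathcal W^2 .
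\end{equation}
Multiplying $\triangle\phi=\zeta$ by $\tilde V^2\bar\phi$ gives
\begin{equation}\label{ell}
m^2\|\tilde VD\phi\|\lesssim\|\tilde VD\zeta\| .
\end{equation}
This controls the part of $\mathcal W$ where $\Sigma\lesssim m^2$.

\emph{Step 3: the region of strong shear.} For $k\in\Z$ let $I_k=[k-1,k+1]$ and
\[
\vartheta_k(t,s)=\chi(2|s-k|)\Big(1-\chi\big(e^{-C_0}m^{-2}\Sigma(t,k)\big)\Big),\qquad\zeta_k=\vartheta_k\tilde V\zeta .
\]
Then $|\partial_s\vartheta_k|+|r^2\partial_t\vartheta_k|\lesssim1$. Consider a maximal time interval on which $\vartheta_k\not\equiv0$. On it, $S\sim\Sigma\sim\Sigma(t,k)$ throughout $I_k$. The function $\zeta_k$ vanishes at its endpoints, except possibly at $T$. We straighten the shear by the change of variable
\[
y=\int_k^s\frac{S(t,s')}{S(t,k)}\,e^{-2(s'-k)}ds' .
\]
On $I_k$ we have $y_s\sim1$ and $|y_{ss}|+|r^2y_t|\lesssim1$. Moreover $r^{-2}\bG=c(t)-e^{-2k}S(t,k)y$ with $c$ real.

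Let $\xi$ be dual to $y$, and put $|u|_{\pm}=\|(m^2+\xi^2)^{\pm1/2}\hat u\|_{L^2}$. Up to constants, these norms are the same in the variables $y$ and $s$. By \eqref{zeta}, in the variables $(t,y)$,
\[
e^{2k}(\partial_t+imc)\zeta_k-imS(t,k)\,y\,\zeta_k=F_1+F_2 .
\]
Here $F_2=-ime^{2k}r^{-2}\vartheta_k\tilde VS_s\phi$, and $F_1$ collects all the other terms. Writing $\|\cdot\|_k$ for the norm of $L^2(I_k)$, we have
\[
|F_1|_-+|\zeta_k|_+\lesssim\|\tilde VD\zeta\|_k+\|\tilde Vf^1\|_k+\|\tilde Vf^2\|_k,
\]
\[
|F_2|_+\lesssim m\Sigma(t,k)\|\tilde VD\phi\|_k,\qquad|\zeta_k|_-\lesssim\|\tilde VD\phi\|_k .
\]
Take the Fourier transform, multiply by $\arctan(\xi/m)\overline{\hat\zeta_k}$ and integrate the real part. The transport term becomes $mS(t,k)\partial_\xi\hat\zeta_k$, and it produces $-\frac12m^2S(t,k)|\zeta_k|_-^2$. Hence
\[
\int m^2\Sigma(t,k)|\zeta_k|_-^2\,dt\lesssim e^{2k}\|\zeta_k(T)\|_{L^2}^2+\int\big(|F_1|_-|\zeta_k|_++|F_2|_+|\zeta_k|_-\big)dt .
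\]
Summing over the time intervals and over $k$, and using \eqref{ens},
\begin{equation}\label{ghost}
\sum_k\int_0^Tm^2\Sigma(t,k)|\zeta_k|_-^2\,dt\lesssim\|Vf\|^2+m^{-1}\mathcal W^2 .
\end{equation}
Finally, testing $\zeta_k=\vartheta_k\tilde V\triangle\phi$ against $\vartheta_k\tilde V\bar\phi$ gives
\[
\|\vartheta_k\tilde VD\phi\|_k^2\lesssim|\zeta_k|_-^2+m^{-1/2}\|\tilde VD\phi\|_k^2 .
\]
At every point, either some $\vartheta_k$ equals $1$ or $\Sigma\lesssim m^2$. So the last inequality, together with \eqref{ens}, \eqref{ell} and \eqref{ghost}, yields
\[
\mathcal W^2\lesssim\|Vf\|^2+m^{-1/2}\mathcal W^2 .
\]
For $m$ large the last term is absorbed.
\qed

\begin{thebibliography}{99}
\bibitem{AF} S. Albeverio, B. Ferrario, Uniqueness of solutions of the stochastic Navier-Stokes equation with invariant measure given by the enstrophy, \emph{Ann. Probab.} 32 (2004).
\bibitem{Al} S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, \emph{Invent. Math.} 145 (2001).
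\bibitem{DPD} G. Da Prato, A. Debussche, Two-dimensional Navier-Stokes equations driven by a space-time white noise, \emph{J. Funct. Anal.} 196 (2002).
\bibitem{DS} C. De Lellis, L. Sz\'ekelyhidi, Dissipative continuous Euler flows, \emph{Invent. Math.} 193 (2013).
\bibitem{FSV} L. Fang, P. Sundar, F. Viens, Two-dimensional stochastic Navier-Stokes equations with fractional Brownian noise, \emph{Random Oper. Stoch. Equ.} 21 (2013).
\bibitem{FO} B. Ferrario, C. Olivera, 2D Navier-Stokes equation with cylindrical fractional Brownian noise, arXiv:1802.08623.
\bibitem{FO2} B. Ferrario, C. Olivera, $L^p$-solutions of the Navier-Stokes equation with fractional Brownian noise, arXiv:1809.06847.
\bibitem{FM} A. Friedman, B. McLeod, Blow-up of positive solutions of semilinear heat equations, \emph{Indiana Univ. Math. J.} 34 (1985).
\bibitem{FSS} U. Frisch, Z. S. She, P. L. Sulem, Large-scale flow driven by the anisotropic kinetic alpha effect, \emph{Physica D} 28 (1987).
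\bibitem{Ga} F. Gazzola, Finite-time blow-up for the forced 2D Navier-Stokes equations, arXiv:2608.18802.
\bibitem{GIP} M. Gubinelli, P. Imkeller, N. Perkowski, Paracontrolled distributions and singular PDEs, \emph{Forum Math. Pi} 3 (2015).
\bibitem{HR} M. Hairer, T. Rosati, Global existence for perturbations of the 2D stochastic Navier-Stokes equations with space-time white noise, arXiv:2301.11059.
\bibitem{HZ} M. Hairer, W. Zhao, Ergodicity of 2D singular stochastic Navier-Stokes equations, arXiv:2411.03482.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{LR} Z. Lei, X. Ren, A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing, arXiv:2611.41379.
\bibitem{Zi} C. Zillinger, Linear inviscid damping for monotone shear flows, arXiv:1410.7341.
\end{thebibliography}

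\end{document}
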